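\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\setlist[enumerate,1]{label={\rm(\roman*)},leftmargin=2em}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbf E}
\def\cL{\mathcal L}
\def\sD{\mathsf D}
\def\sS{\mathsf S}

\title[The nonnegative linearization of Hahn polynomials]{The nonnegative linearization of Hahn polynomials and the zeros of symmetric Hahn polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hahn polynomials $Q_n(x)=Q_n(x;\alpha,\beta,N)$, normalized by $Q_n(0)=1$, are orthogonal for a positive weight on $\{0,1,\ldots,N\}$ when $\alpha,\beta>-1$ or $\alpha,\beta<-N$. They are said to have nonnegative linearization if on this set each product $Q_mQ_n$ is a nonnegative combination of $Q_0,Q_1,\ldots,Q_N$. We determine all parameters with this property. This gives the discrete counterpart of Gasper's theorem on Jacobi polynomials, and it settles the Hahn case of a problem of Terwilliger on Leonard systems. Let $N\geq 2$. For $\alpha,\beta>-1$ the property holds if and only if $\alpha-\beta$ is at least the largest zero of an explicit symmetric Hahn polynomial of degree $N$. This zero is asymptotic to
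$$
\sqrt{N(2\alpha+2\beta+3N)}
$$
as $N\to\infty$, uniformly in $\alpha$ and $\beta$. For $\alpha,\beta<-N$ the property holds if and only if $\alpha=\beta$, or $\alpha<\beta$ and $\alpha+\beta\leq -2N-2$. For $\alpha,\beta>-1$ we also give a condition, independent of $N$, under which an individual coefficient is nonnegative.
\end{abstract}

\maketitle

\allowdisplaybreaks

\section{Introduction}\label{s:intro}

We begin with some notation. The symbols $\N,\Z,\R$ denote the nonnegative integers, the integers and the real numbers. For $j\in\N$ we write
$$
(a)_j=a(a+1)\cdots(a+j-1),
\qquad
[a]_j=a(a-1)\cdots(a-j+1).
$$
Empty products are equal to $1$. We put $1/j!=0$ when $j$ is a negative integer.

\begin{defn}[Section 9.5, \cite{KLS}]\label{defn:Hahn}
Let $N\in\N$ and assume that $\alpha,\beta>-1$ or $\alpha,\beta<-N$. The {\it Hahn polynomials} are
$$
Q_n(x)=Q_n(x;\alpha,\beta,N)=\sum_{j=0}^n
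\frac{(-n)_j(n+\alpha+\beta+1)_j}{(\alpha+1)_j\,j!}\,\frac{[x]_j}{[N]_j}
\qquad (0\leq n\leq N).
$$
\end{defn}

These polynomials are orthogonal for the positive probability weight
\begin{gather}\label{weight}
w(x)=\binom Nx\frac{(\alpha+1)_x(\beta+1)_{N-x}}{(\alpha+\beta+2)_N}
\qquad (x=0,1,\ldots,N).
\end{gather}
Write $\E$ for the expectation with respect to $w$.

\begin{defn}\label{defn:P}
The {\it linearization coefficients} $g(m,n;l)$ are defined by
$$
Q_m(x)Q_n(x)=\sum_{l=0}^N g(m,n;l)\,Q_l(x)
\qquad (x=0,1,\ldots,N).
$$
We say that {\it property} (P) holds if $g(m,n;l)\geq 0$ for all $0\leq l,m,n\leq N$.
\end{defn}

The sign of $g(m,n;l)$ is that of $\E(Q_lQ_mQ_n)$, so it is symmetric in $l,m,n$. Property (P) means that the $g(m,n;l)$ are the structure constants of a finite hypergroup. The parameters with this property are known for two limits of the Hahn family, namely the Jacobi polynomials \cite{Gasper} and the Krawtchouk polynomials \cite{DR,Eagleson}. Szwarc \cite[\S5, Problem 2]{Szwarc2005} asked for criteria for (P) in finite orthogonal systems. Terwilliger \cite[Problem 36.4]{Ter} asked which real Leonard systems have nonnegative intersection numbers, and this problem is recorded as open in \cite{Polzer}. For the Leonard systems attached to the Hahn polynomials, the intersection numbers are positive multiples of the $g(m,n;l)$. We solve the problem for these systems.

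We shall use the parameters
$$
\sigma=\alpha+\beta,\qquad \delta=\alpha-\beta,\qquad u_n=\sigma+2n,\qquad \kappa=u_{N+1}
$$
and the variable $t=\frac N2-\frac\delta4-x$. Put
\begin{gather}\label{abc}
a_n=\frac{u_n^2-\delta^2}{4},
\qquad
b_n=-\frac{\sigma\delta\kappa}{4u_nu_{n+1}},
\qquad
c_n=\frac{n(n+\sigma)(\kappa^2-u_n^2)}{4u_n^2(u_n^2-1)}.
\end{gather}
Removable singularities in (\ref{abc}) are filled in by continuity.

\begin{lem}\label{lem:rec}
For $0\leq n\leq N$ the polynomial
$$
\pi_n=\frac{(\alpha+1)_n[N]_n}{(n+\sigma+1)_n}\,Q_n
$$
is a positive multiple of $Q_n$ and is monic in $t$. With $\pi_{-1}=\pi_{N+1}=0$ the following equation holds on $\{0,1,\ldots,N\}$:
\begin{gather}\label{rec}
t\pi_n=\pi_{n+1}+b_n\pi_n+a_nc_n\pi_{n-1}.
\end{gather}
\end{lem}
\begin{proof}
The first assertion follows from Definition \ref{defn:Hahn}. By \cite[(9.5.3)]{KLS} we have $-xQ_n=A_nQ_{n+1}-(A_n+C_n)Q_n+C_nQ_{n-1}$ on $\{0,1,\ldots,N\}$, where
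$$
A_n=\frac{(u_{n+1}+\sigma)(u_{n+1}+\delta)(\kappa-u_{n+1})}{8(u_n+1)u_{n+1}},
\qquad
C_n=\frac{(u_n-\sigma)(u_n-\delta)(\kappa+u_n)}{8u_n(u_n+1)}.
$$
Expanding gives $A_n+C_n=\frac N2-\frac\delta4-b_n$ and $A_{n-1}C_n=a_nc_n$.
\end{proof}

For fixed $\sigma$ the coefficients $b_n$ and $a_nc_n$ are unchanged when $\delta$ and $\kappa$ are interchanged. Our proof combines this symmetry with an orthogonality relation in the parameter $\delta$. The relevant polynomials in $\delta$ are as follows.

\begin{defn}\label{defn:sym}
Assume that $\sigma>-2$. Let $m\geq n\geq 1$ be integers with $m\geq 2$, and put $s=u_m+u_n$. Define
$$
\lambda_j^{m,n}=\frac{j(s+2-j)(u_m+1-j)(u_n+1-j)}{(s+1-2j)(s+3-2j)}
\qquad (1\leq j\leq n).
$$
The {\it symmetric Hahn polynomials} $P_j^{m,n}(\delta)$ $(0\leq j\leq n)$ are given by
$$
P_0^{m,n}=1,\qquad P_1^{m,n}=\delta,\qquad
P_{j+1}^{m,n}=\delta P_j^{m,n}-\lambda_j^{m,n}P_{j-1}^{m,n}.
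$$
\end{defn}

Each factor of $\lambda_j^{m,n}$ is positive. Hence the zeros of $P_j^{m,n}$ are real, simple and symmetric about $0$. For $N\geq2$ let $\zeta_N(\sigma)$ denote the largest zero of $P_N^{N,N}$. Our main result reads:

\begin{thm}\label{thm:main}
Suppose that $N\geq 2$ and $\alpha,\beta>-1$. Then property {\rm (P)} holds if and only if
$$
\alpha-\beta\geq\zeta_N(\alpha+\beta).
$$
\end{thm}

For example $\zeta_2(\sigma)=(\sigma+4)/\sqrt{2\sigma+7}$. The sufficiency in Theorem \ref{thm:main} comes from a statement about a single coefficient. Its condition on $\alpha$ and $\beta$ does not involve $N$, so it also applies to systems in which (P) fails.

\begin{thm}\label{thm:single}
Suppose that $\alpha,\beta>-1$. Let $l\geq m\geq n$ be integers with $m\geq 2$ and $l<m+n$. If $\alpha-\beta$ is at least the largest zero of $P_{m+n-l}^{m,n}$, then $g(m,n;l)\geq 0$ for every $N\geq l$.
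\end{thm}

In the other parameter range the conditions are linear.

\begin{thm}\label{thm:neg}
Suppose that $N\geq 2$ and $\alpha,\beta<-N$. Then property {\rm (P)} holds if and only if one of the following conditions holds:
\begin{enumerate}
\item $\alpha=\beta$.
\item $\alpha<\beta$ and $\alpha+\beta\leq -2N-2$.
\end{enumerate}
\end{thm}

The case $N=1$ is elementary. There $Q_1$ takes the values $1$ and $-\frac{\beta+1}{\alpha+1}$, and (P) is equivalent to $\frac{\beta+1}{\alpha+1}\leq1$.

The paper is arranged in the following way. In \S\ref{s:sym} we collect the facts needed about the polynomials $P_j^{m,n}$. In \S\ref{s:moments} we compute some moments of the linearization coefficients in the parameter $\delta$. In \S\ref{s:main} we prove Theorems \ref{thm:main} and \ref{thm:single}. In \S\ref{s:neg} we prove Theorem \ref{thm:neg}. In \S\ref{s:size} we estimate $\zeta_N(\sigma)$ and compare our results with earlier work.

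\section{Preliminaries on the symmetric Hahn polynomials}\label{s:sym}

In \S\ref{s:sym}--\S\ref{s:main} we assume that $\sigma>-2$. Let $m,n,s$ be as in Definition \ref{defn:sym}. We omit the superscripts $m,n$ when they are fixed.

We use the following standard facts \cite[Chapter I]{Chihara}. There is a unique linear functional $\cL=\cL^{m,n}$ on the polynomials in $\delta$ of degree at most $2n$ such that
$$
\cL(P_iP_j)=0\quad (i\neq j),\qquad \cL(P_j^2)=\lambda_1\lambda_2\cdots\lambda_j
\qquad (0\leq i,j\leq n).
$$
It vanishes on odd polynomials. Its moments are polynomials in the $\lambda_j$, so they are rational functions of $\sigma$ with no poles on $\sigma>-2$. Let $1\leq J\leq n$. By Gauss quadrature, on the polynomials of degree at most $2J-1$ the functional $\cL$ is given by a measure with positive masses at the $J$ zeros of $P_J$. These zeros are the eigenvalues of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt{\lambda_1},\ldots,\sqrt{\lambda_{J-1}}$. We call it the {\it Jacobi matrix} of $P_J$.

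When $\sigma\in\N$ we define
$$
W_i(\delta)=\frac{1}{\left(\frac{u_i+\delta}{2}\right)!\,\left(\frac{u_i-\delta}{2}\right)!}
\qquad (i\in\N;\ \delta\in\sigma+2\Z).
$$
Each $W_i$ has finite support, and
\begin{gather}\label{W}
W_{i-1}=a_iW_i\qquad (i\geq 1).
\end{gather}
All sums over $\delta$ are taken over $\sigma+2\Z$.

\begin{lem}\label{lem:L}
Suppose that $\sigma\in\N$. For every polynomial $f$ of degree at most $2n$,
$$
\sum_\delta W_m(\delta)W_n(\delta)f(\delta)=\frac{1}{u_m!\,u_n!}\binom{s}{s/2}\cL^{m,n}(f).
$$
\end{lem}
\begin{proof}
Put $h=s/2$ and $X=(u_n-\delta)/2$. Then
$$
W_mW_n=\frac{1}{h!^2}\binom hX\binom{h}{u_n-X}.
$$
Vandermonde's identity gives the case $f=1$. As a function of $X$, this weight is a multiple of (\ref{weight}) with $(\alpha,\beta,N)$ replaced by $(-h-1,-h-1,u_n)$. For these parameters the variable $t$ is $\delta/2$, and the coefficients $b_j$ and $a_jc_j$ of Lemma \ref{lem:rec} are $0$ and $\lambda_j^{m,n}/4$. The lemma follows.
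\end{proof}

\begin{lem}\label{lem:mono}
Suppose that $N\geq m$ and $1\leq J\leq n$. Then every zero of $P_J^{m,n}$ is at most $\zeta_N(\sigma)$.
\end{lem}
\begin{proof}
This is clear if $n=1$, so let $n\geq 2$. Let $1\leq j\leq n$ and put $v=s+2-2j$. The two factors $u_m+1-j$ and $u_n+1-j$ have sum $v$. Hence
\begin{gather}\label{lambda}
\lambda_j^{m,n}\leq\frac j4\left(v+j+\frac{v+j}{v^2-1}\right),
\end{gather}
with equality if $m=n$. We have $v>2(n-1)\geq\max\{2,2j-2\}$, and therefore
$$
0<\frac{v+j}{v^2-1}<\frac{3v/2+1}{v^2-1}<2.
$$
If $(m,n)\neq(N,N)$, then replacing $(m,n)$ by $(N,N)$ increases $v$ by at least $2$. It follows that $\lambda_j^{m,n}\leq\lambda_j^{N,N}$. Thus the Jacobi matrix of $P_J^{m,n}$ is entrywise at most a principal submatrix of the Jacobi matrix of $P_N^{N,N}$. The Perron--Frobenius theorem gives the result.
\end{proof}

\begin{lem}\label{lem:interlace}
Suppose that $2\leq k\leq N$. Then the largest zero of $P_{k-1}^{N,k-1}$ is greater than the second largest zero of $P_k^{N,k}$.
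\end{lem}
\begin{proof}
Take $(m,n)=(N,k)$ and write $u=u_k$. The numbers
$$
\vartheta_j=\frac{(u-j)(s+1-j)}{s+1-2j}\qquad (0\leq j\leq k-1)
$$
are positive. They satisfy $\vartheta_0=u$ and $\vartheta_j+\lambda_j/\vartheta_{j-1}=u$ for $j\geq1$. Hence $P_j(u)=\vartheta_0\cdots\vartheta_{j-1}>0$ for $0\leq j\leq k$. By Sylvester's criterion the zeros of $P_k$ are less than $u$, so they lie in $(-u,u)$.

The polynomial $u\vartheta_{k-1}P_{k-1}-\delta P_k$ vanishes at $\delta=\pm u$. Thus
\begin{gather}\label{Christoffel}
u\vartheta_{k-1}P_{k-1}-\delta P_k=(u^2-\delta^2)R
\end{gather}
for a monic polynomial $R$ of degree $k-1$. The left-hand side of (\ref{Christoffel}) is orthogonal under $\cL^{N,k}$ to all polynomials of degree at most $k-2$. For $\sigma\in\N$, Lemma \ref{lem:L} and (\ref{W}) now give $R=P_{k-1}^{N,k-1}$. Both sides are rational in $\sigma$, so this equality holds for all $\sigma>-2$.

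At the second largest zero of $P_k$ the polynomial $P_{k-1}$ is negative, because their zeros interlace. By (\ref{Christoffel}) the polynomial $R$ is negative there too. Since $R$ is monic, it has a larger zero.
\end{proof}

\section{The moments of the linearization coefficients}\label{s:moments}

We now fix $\sigma$ and regard $\delta$ and $\kappa$ in (\ref{abc}) as indeterminates. Starting from $\pi_{-1}=0$ and $\pi_0=1$, the recurrence (\ref{rec}) defines monic polynomials $\pi_n\in\R[\delta,\kappa][t]$ for all $n\in\N$. Define $G_{mn}^l\in\R[\delta,\kappa]$ by
$$
\pi_m\pi_n=\sum_{l}G_{mn}^l(\delta,\kappa)\,\pi_l.
$$
The coefficients of $G_{mn}^l$ are rational functions of $\sigma$ with no poles on $\sigma>-2$.

\begin{lem}\label{lem:G}
Let $l,m,n\in\N$ and put $J=m+n-l$. Then the following statements hold:
\begin{enumerate}
\item $G_{mn}^l(\delta,\kappa)=G_{mn}^l(\kappa,\delta)$.
\item $G_{mn}^l$ has degree at most $J$ in $\delta$, and $G_{mn}^l(-\delta,\kappa)=(-1)^JG_{mn}^l(\delta,\kappa)$.
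\item If $l\geq m$ then $G_{ln}^m=G_{mn}^l\prod_{i=m+1}^la_ic_i$.
\item If $\alpha,\beta>-1$ and $l,m,n\leq N$, then $G_{mn}^l(\alpha-\beta,u_{N+1})$ is a positive multiple of $g(m,n;l)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): Both $b_i$ and $a_ic_i$ are symmetric in $\delta$ and $\kappa$.

(ii): By (\ref{rec}) the total degree in $t,\delta$ of every monomial of $\pi_i$ lies in $\{i,i-2,i-4,\ldots\}$. The assertion follows on expanding $\pi_m\pi_n$ from the highest power of $t$ downward.

(iii): The linear functional that takes the coefficient of $\pi_0$ sends $\pi_i\pi_j$ to $0$ for $i\neq j$, and it sends $\pi_i^2$ to $a_1c_1\cdots a_ic_i$. Evaluate it on $\pi_l\pi_m\pi_n$ in two ways, and cancel $a_1c_1\cdots a_mc_m$ in $\R[\delta,\kappa]$.

(iv): For these values of $\delta$ and $\kappa$, Lemma \ref{lem:rec} shows that $\pi_{N+1}$ vanishes at $x=0,1,\ldots,N$. Since $c_{N+1}=0$, so does $\pi_i$ for every $i>N$. The remaining $\pi_i$ are positive multiples of the $Q_i$.
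\end{proof}

\begin{lem}\label{lem:top}
Let $N\geq2$ and $0\leq k\leq N$. With $\alpha=\frac{\sigma+\delta}2$ and $\beta=\frac{\sigma-\delta}2$, the polynomial $G_{Nk}^N(\delta,u_{N+1})$ is equal to
$$
\frac{[N]_k}{(k+\sigma+1)_k[u_N]_k}
\sum_{i=0}^k(-1)^i\binom ki[N+\beta]_i[k+\beta]_i[N+\alpha]_{k-i}[k+\alpha]_{k-i}.
$$
\end{lem}
\begin{proof}
Both sides are polynomials in $\delta$, so we may assume that $\alpha,\beta>-1$. Pfaff's transformation gives
$$
{}_2F_1(-k,k+\sigma+1;\alpha+1;p)=\sum_{i=0}^k(-1)^i\binom ki\frac{[k+\beta]_i}{(\alpha+1)_i}\,p^i(1-p)^{k-i}.
$$
The linear map $p^j\mapsto[x]_j/[N]_j$ sends the left-hand side to $Q_k(x)$. It sends $p^i(1-p)^{k-i}$ to $[x]_i[N-x]_{k-i}/[N]_k$. Hence
\begin{gather}\label{Leibniz}
\pi_k=\frac1{(k+\sigma+1)_k}\sum_{i=0}^k(-1)^i\binom ki[k+\beta]_i[k+\alpha]_{k-i}[x]_i[N-x]_{k-i}.
\end{gather}
For $k=N$ and $x\in\{0,1,\ldots,N\}$ only the term $i=x$ is nonzero. Together with (\ref{weight}) this gives
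$$
\frac{w(x)\pi_N(x)^2}{\E(\pi_N^2)}=\binom{N+\beta}{x}\binom{N+\alpha}{N-x}\Big/\binom{u_N}{N}.
$$
By Vandermonde's identity the mean of $[x]_i[N-x]_{k-i}$ under this distribution is
$$
[N+\beta]_i[N+\alpha]_{k-i}\frac{[N]_k}{[u_N]_k}.
$$
Now use (\ref{Leibniz}) and $G_{Nk}^N=\E(\pi_N^2\pi_k)/\E(\pi_N^2)$.
\end{proof}

\begin{prop}\label{prop:moments}
Suppose that $N\geq l\geq m\geq n\geq1$ and $m\geq2$. Assume that $r=l+m+n-2N$ is nonnegative. Then
$$
\cL^{m,n}\bigl(\delta^j\,G_{mn}^l(\delta,u_{N+1})\bigr)
$$
is zero for $0\leq j<r$ and is positive for $j=r$.
\end{prop}
\begin{proof}
The expression is defined, because $r\leq m+n-l\leq n$. Put $\kappa=u_{N+1}$ and assume first that $\sigma\in\N$. For the moment let $l,m,n$ range over all of $\{0,1,\ldots,N+1\}$, and define
$$
V_{lmn}(\delta)=c_1\cdots c_l\,W_m(\delta)W_n(\delta)G_{mn}^l(\delta,\kappa),
\qquad
M_j(l,m,n)=\sum_\delta\delta^jV_{lmn}(\delta).
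$$
By Lemma \ref{lem:G}(iii) and (\ref{W}), the function $V_{lmn}$ is symmetric in $l,m,n$. Since $c_{N+1}=0$, it is zero when one of the indices is $N+1$. Put
$$
\eta_i=\frac{2^i\,i!\,[N]_i}{u_i!},
\qquad
Z=\frac{c_1\cdots c_N}{u_N!\,\eta_N^2}\binom{2N+2\sigma}{N+\sigma}.
$$
We claim that whenever $r=l+m+n-2N\geq0$,
\begin{gather}\label{claim}
M_j(l,m,n)=0\quad(0\leq j<r),
\qquad
M_r(l,m,n)=Z\eta_l\eta_m\eta_n.
\end{gather}
Since $\eta_{N+1}=0$, the claim holds when one of the indices is $N+1$. In particular it holds for $r>N$.

Next we verify (\ref{claim}) for the triple $(N,N,k)$ with $0\leq k\leq N$. For $y\in\Z$ put
$$
F(y)=\frac1{y!\,(N-k+y)!\,(k+\sigma-y)!\,(N+\sigma-y)!}.
$$
By Lemma \ref{lem:top},
$$
V_{NNk}(\delta)=\frac{c_1\cdots c_N\,[N]_k}{(k+\sigma+1)_k[u_N]_k}
\sum_{i=0}^k(-1)^i\binom kiF\Bigl(\frac{\sigma+\delta}2+i\Bigr).
$$
The sum $\sum_{i}(-1)^i\binom ki(2y-2i-\sigma)^j$ is $0$ for $j<k$ and is $2^kk!$ for $j=k$. Vandermonde's identity gives
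$$
\sum_yF(y)=\frac1{(k+\sigma)!\,(u_N-k)!}\binom{2N+2\sigma}{N+\sigma}.
$$
Hence $M_j(N,N,k)=0$ for $j<k$, and $M_k(N,N,k)=Z\eta_N^2\eta_k$.

We prove the remaining cases of (\ref{claim}) by downward induction on $r$. Let $0\leq r\leq N$ and assume the claim for $r+1$ and $r+2$. Let $1\leq l,m\leq N$ and $0\leq n\leq N$ satisfy $l+m+n=2N+r+1$. Compare the coefficients of $\pi_n$ in $(t\pi_l)\pi_m=\pi_l(t\pi_m)$, and multiply by $c_1\cdots c_nW_lW_m$. By (\ref{W}) the result is
\begin{gather}\label{wave}
\begin{split}
&a_{l+1}V_{l+1,m,n}+b_lV_{lmn}+c_lV_{l-1,m,n}\\
&\qquad=a_{m+1}V_{l,m+1,n}+b_mV_{lmn}+c_mV_{l,m-1,n}.
\end{split}
\end{gather}
We shall also use the identity
\begin{gather}\label{eta}
c_l\eta_{l-1}-\frac{\sigma\kappa}{4u_lu_{l+1}}\eta_l-\frac14\eta_{l+1}=\frac14\eta_l
\qquad(1\leq l\leq N).
\end{gather}
To see it, write $u=u_l$ and note that $\eta_l/\eta_{l-1}=l(\kappa-u)/(u(u-1))$. Then (\ref{eta}) becomes
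$$
\frac{(l+\sigma)(\kappa+u)}{u(u+1)}-\frac{\sigma\kappa}{u(u+2)}-\frac{(l+1)(\kappa-u-2)}{(u+1)(u+2)}=1,
$$
which follows from $u=\sigma+2l$.

Fix $j$ with $0\leq j\leq r$. For a triple with sum $2N+r$, let $\varepsilon$ denote the difference between $M_j$ and the value claimed in (\ref{claim}). Multiply (\ref{wave}) by $\delta^j$ and sum over $\delta$. The coefficient $a_{l+1}$ is quadratic in $\delta$ with leading coefficient $-\frac14$, and $b_l$ is a multiple of $\delta$. By the induction hypothesis and (\ref{eta}), the left-hand side becomes $c_l\,\varepsilon(l-1,m,n)$ if $j<r$, and it becomes
$$
c_l\,\varepsilon(l-1,m,n)+\tfrac14Z\eta_l\eta_m\eta_n
$$
if $j=r$. The same computation applies to the right-hand side. In both cases
$$
c_l\,\varepsilon(l-1,m,n)=c_m\,\varepsilon(l,m-1,n).
$$
The numbers $c_1,\ldots,c_N$ are nonzero and $\varepsilon$ is symmetric. Hence the vanishing of $\varepsilon$ is preserved when one unit is moved from one index to another within $\{0,1,\ldots,N\}^3$. Such moves lead from $(N,N,r)$ to every triple in this cube with sum $2N+r$. This proves (\ref{claim}).

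Now let $l,m,n$ be as in the statement. By Lemma \ref{lem:L} and (\ref{claim}), the expression in the proposition is zero for $j<r$. For $j=r$ it is equal to
\begin{gather}\label{value}
\theta\cdot c_{l+1}\cdots c_N\cdot(u_l+1)_{2N-2l}\prod_{i=N+1}^{m+n}\frac{\sigma+i}{2(2\sigma+2i-1)},
\end{gather}
where $\theta$ is a positive number depending only on $l,m,n,N$. Here $N\leq m+n$, because $r\geq0$ and $l\leq N$. These are identities between rational functions of $\sigma$. They hold for all $\sigma\in\N$, and hence for all $\sigma>-2$. Since $l\geq2$, every factor of (\ref{value}) is positive for $\sigma>-2$.
\end{proof}

\section{Proofs for Theorems \ref{thm:main} and \ref{thm:single}}\label{s:main}

\noindent{\it Proof of Theorem \ref{thm:single}.}
Write $J=m+n-l$, $G=G_{mn}^l$, $\cL=\cL^{m,n}$ and $\delta_0=\alpha-\beta$. Note that $1\leq J\leq n$. Let $z$ be the largest zero of $P_J=P_J^{m,n}$. Since $\beta>-1$, the hypothesis gives
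\begin{gather}\label{range}
0\leq z\leq\delta_0<u_1.
\end{gather}
Below the indices $\rho,\tau,\nu$ run through $l,l+1,\ldots,l+\lfloor J/2\rfloor$. Put
$$
j_\rho=J-2(\rho-l),
\qquad
\Omega_\rho(\delta)=\prod_{i=l+1}^\rho(u_i^2-\delta^2).
$$

We first construct a monic polynomial $f_\rho$ of degree $j_\rho$ such that
\begin{gather}\label{f}
\cL(\Omega_\rho f_\rho\,\delta^j)=0\quad(0\leq j<j_\rho),
\qquad
H_\rho:=\cL(\Omega_\rho f_\rho^2)>0.
\end{gather}
For $\rho=l$ take $f_l=P_J$. Let $\rho>l$. If $p$ and $q$ have degree at most $j_\rho$, then $\Omega_\rho pq$ has degree at most $2J-2$. By (\ref{range}) the polynomial $\Omega_\rho$ is positive on $[-z,z]$. Gauss quadrature now shows that the form $\cL(\Omega_\rho pq)$ comes from a measure with positive masses at the $J$ zeros of $P_J$. Since $j_\rho<J$, this measure has a monic orthogonal polynomial $f_\rho$ of degree $j_\rho$. In all cases the zeros of $f_\rho$ lie in $[-z,z]$. Moreover $f_\rho$ has the parity of $J$, since $\cL$ vanishes on odd polynomials.

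Put $\varphi_\rho=\Omega_\rho f_\rho$. This polynomial has degree $J$. By (\ref{f}),
\begin{gather}\label{tri1}
\cL(f_\tau\varphi_\rho)=0\quad(\tau>\rho),
\qquad
\cL(f_\rho\varphi_\rho)=H_\rho>0.
\end{gather}
All zeros of $\varphi_\rho$ are real and less than $u_{\rho+1}$. Thus we also have
\begin{gather}\label{tri2}
\varphi_\tau(u_{\nu+1})=0\quad(\tau>\nu),
\qquad
\varphi_\nu(u_{\nu+1})\neq0.
\end{gather}
By (\ref{tri1}) the $\varphi_\rho$ are linearly independent. Hence they form a basis for the polynomials of degree at most $J$ that have the parity of $J$. By Lemma \ref{lem:G}(i), (ii) there are real numbers $e_{\rho\tau}=e_{\tau\rho}$ with
$$
G(\delta,\kappa)=\sum_{\rho,\tau}e_{\rho\tau}\,\varphi_\rho(\delta)\varphi_\tau(\kappa).
$$

Fix $\nu$ and apply Proposition \ref{prop:moments} with $N=\nu$, so that $r=j_\nu$. It shows that $\cL\bigl(f_\tau\,G(\delta,u_{\nu+1})\bigr)$ is zero for $\tau>\nu$ and is positive for $\tau=\nu$. By (\ref{tri1}) and downward induction on $\rho$, it follows that
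\begin{gather}\label{e}
\sum_\tau e_{\rho\tau}\varphi_\tau(u_{\nu+1})=0\quad(\rho>\nu),
\qquad
\sum_\tau e_{\nu\tau}\varphi_\tau(u_{\nu+1})>0.
\end{gather}
Now fix $\rho$ and take $\nu=l,l+1,\ldots,\rho-1$ in turn. From (\ref{tri2}) and (\ref{e}) we get $e_{\rho\nu}=0$ for all $\nu<\rho$. Since the matrix $(e_{\rho\tau})$ is symmetric, it is diagonal. We have shown that
\begin{gather}\label{diag}
G(\delta,\kappa)=\sum_\rho e_{\rho\rho}\,\varphi_\rho(\delta)\varphi_\rho(\kappa),
\qquad
e_{\rho\rho}\,\varphi_\rho(u_{\rho+1})>0.
\end{gather}

Let $N\geq l$. If $\rho>N$ then $\varphi_\rho(u_{N+1})=0$. If $\rho\leq N$ then $e_{\rho\rho}\varphi_\rho(u_{N+1})>0$, because $\varphi_\rho$ has no zero in $[u_{\rho+1},\infty)$. By (\ref{range}) we have $\Omega_\rho(\delta_0)>0$ and $f_\rho(\delta_0)\geq0$. Hence every term of (\ref{diag}) is nonnegative at $(\delta,\kappa)=(\delta_0,u_{N+1})$. Lemma \ref{lem:G}(iv) completes the proof.
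\hfill$\square$

\medskip

\noindent{\it Proof of Theorem \ref{thm:main}.}
Write $\delta_0=\alpha-\beta$.

Suppose that $\delta_0\geq\zeta_N(\sigma)$. In particular $\delta_0>0$. It suffices to consider $g(m,n;l)$ with $l\geq m\geq n$. We have $G_{mn}^l=0$ if $l>m+n$, and $G_{mn}^l=1$ if $l=m+n$. If $l<m+n$ and $m\geq2$, then $g(m,n;l)\geq0$ by Lemma \ref{lem:mono} and Theorem \ref{thm:single}. The only remaining case is $l=m=n=1$. In this case
$$
G_{11}^1=b_1-b_0=\frac{\delta_0\,u_{N+1}}{u_1u_2}>0.
$$
Hence (P) holds.

Conversely suppose that (P) holds. Let $1\leq k\leq N$. The polynomial $G_{Nk}^N(\delta,u_{N+1})$ has degree at most $k$. By Proposition \ref{prop:moments} it is a positive multiple of $P_k^{N,k}$. Therefore
\begin{gather}\label{necessary}
P_k^{N,k}(\delta_0)\geq0\qquad(1\leq k\leq N).
\end{gather}
Let $z_k$ be the largest zero of $P_k^{N,k}$. We show by induction that $\delta_0\geq z_k$. For $k=1$ this is (\ref{necessary}). Let $k\geq2$ and assume that $\delta_0\geq z_{k-1}$. By Lemma \ref{lem:interlace} the number $\delta_0$ exceeds the second largest zero of $P_k^{N,k}$. This polynomial is negative between its two largest zeros, so (\ref{necessary}) forces $\delta_0\geq z_k$. Finally $z_N=\zeta_N(\sigma)$.
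\hfill$\square$

\section{Proof for Theorem \ref{thm:neg}}\label{s:neg}

In this section $\alpha,\beta<-N$, and $\delta,\kappa$ are again the numbers $\alpha-\beta$ and $u_{N+1}$. Note that $u_n<0$ for $0\leq n\leq N$. For $N\geq1$ a superscript $+$ refers to the parameters $(\alpha+1,\beta+1,N-1)$. Thus
$$
\sigma^+=\sigma+2,\qquad\delta^+=\delta,\qquad\kappa^+=\kappa,\qquad u_{n-1}^+=u_n.
$$
Given a function $f$ on $\{0,1,\ldots,N\}$, define functions on $\{0,1,\ldots,N-1\}$ by
$$
(\sD f)(x)=f(x)-f(x+1),
\qquad
(\sS f)(x)=\frac{f(x)+f(x+1)}2.
$$
Then $\sD t=1$ and $\sS t=t^+$. For any two functions $f$ and $h$,
\begin{gather}\label{product}
\sD(fh)=\sD f\cdot\sS h+\sS f\cdot\sD h.
\end{gather}

\begin{lem}\label{lem:shift}
Suppose that $N\geq1$ and $\sigma\notin\Z$. Interpret $\pi_N^+$ and $\pi_i^+$ $(i<0)$ as zero. For $1\leq n\leq N$ the following statements hold:
\begin{enumerate}
\item $\sD\pi_n=n\pi_{n-1}^+$.
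\item There is a number $\mu_n>0$ such that $\E(\pi_nf)=\mu_n\E^+(\pi_{n-1}^+\sD f)$ for all $f$.
\item $\displaystyle\sS\pi_n=\pi_n^++\frac{n\delta\kappa}{2u_nu_{n+1}}\,\pi_{n-1}^+-\frac{(n-1)a_nc_n}{n+\sigma}\,\pi_{n-2}^+$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): This is the forward shift formula \cite[Section 9.5]{KLS} in monic form.

(ii): By (i) both expectations vanish for $f=\pi_k$ with $k\neq n$, and both are positive for $f=\pi_n$.

(iii): By (\ref{product}) we have $\sS\pi_n=\sD(t\pi_n)-t^+\sD\pi_n$. Evaluate the right-hand side by (i) and (\ref{rec}), using
$$
b_n-b_{n-1}^+=\frac{\delta\kappa}{2u_nu_{n+1}},
\qquad
a_{n-1}^+c_{n-1}^+=\frac{(n-1)(n+\sigma+1)}{n(n+\sigma)}\,a_nc_n.
$$
Both equations follow from (\ref{abc}).
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:neg}.}
Suppose that (P) holds. The coefficient of $\pi_n$ in $\pi_1\pi_n$ is $b_n-b_0$. By (\ref{abc}),
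$$
b_N-b_0=\frac{N(N+\sigma+1)\,\delta}{u_1u_N},
\qquad
b_1-b_0=\frac{\delta\kappa}{u_1u_2}.
$$
Since $N\geq2$, the numbers $N+\sigma+1,u_1,u_2,u_N$ are negative. Hence $\delta\leq0$ and $\delta\kappa\geq0$. This says that (i) or (ii) of Theorem \ref{thm:neg} holds.

For the converse we may assume by continuity that $\sigma\notin\Z$. Then $\delta=0$, or both $\delta$ and $\kappa$ are negative. These assumptions pass to the parameters $(\alpha+1,\beta+1,N-1)$. We show by induction on $N\geq0$ that they imply $\E(\pi_l\pi_m\pi_n)\geq0$ for all $l,m,n$. This is clear if one of $l,m,n$ is zero, and in particular if $N=0$.

Let $l,m,n\geq1$. The three coefficients in Lemma \ref{lem:shift}(iii) are nonnegative. Indeed $a_nc_n=\E(\pi_n^2)/\E(\pi_{n-1}^2)>0$ and $n+\sigma<0$, and if $\delta\neq0$ then $u_n<u_{n+1}\leq\kappa<0$. By (\ref{product}) and Lemma \ref{lem:shift}(i), (ii),
$$
\E(\pi_l\pi_m\pi_n)=\mu_l\,\E^+\Bigl(\pi_{l-1}^+\bigl(m\,\pi_{m-1}^+\,\sS\pi_n+n\,\pi_{n-1}^+\,\sS\pi_m\bigr)\Bigr).
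$$
The right-hand side is nonnegative by the induction hypothesis.
\hfill$\square$

\section{The size of the threshold $\zeta_N(\sigma)$}\label{s:size}

\begin{prop}\label{prop:size}
Suppose that $N\geq2$. Then the following statements hold:
\begin{enumerate}
\item If $\sigma\geq-1$ then $\zeta_N(\sigma)\leq\sqrt{N(2\sigma+3N)}$.
\item If $\sigma>-2$ and $L$ is an integer with $2\leq L\leq N$, then
$$
\zeta_N(\sigma)\geq\sqrt{(N-L)(2\sigma+3N)}\,\cos\frac{\pi}{L+1}.
$$
\end{enumerate}
\end{prop}
\begin{proof}
Let $1\leq j\leq N-1$ and $v=2u_N+2-2j$. Then $v>2N\geq2j+2$, and so $j(v+j)<v^2-1$. The equality case of (\ref{lambda}) gives
\begin{gather}\label{bounds}
j(2u_N+2-j)<4\lambda_j^{N,N}<j(2u_N+2-j)+1.
\end{gather}

(i): The right-hand side of (\ref{bounds}) is largest at $j=N-1$, where it equals $N(2\sigma+3N)-2(\sigma+1)$. The number $\zeta_N(\sigma)$ is at most the largest row sum of the Jacobi matrix of $P_N^{N,N}$. This gives (i).

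(ii): Consider the last $L\times L$ principal submatrix of that Jacobi matrix. By (\ref{bounds}) its entries next to the diagonal are at least $\frac12\sqrt{(N-L)(2\sigma+3N)}$. The path on $L$ vertices has largest eigenvalue $2\cos\frac\pi{L+1}$. This gives (ii).
\end{proof}

\begin{thm}\label{thm:size}
Suppose that $N\geq2$ and $\alpha,\beta>-1$. Then the following statements hold:
\begin{enumerate}
\item Property {\rm (P)} holds if $\alpha-\beta\geq\sqrt{N(2\alpha+2\beta+3N)}$.
\item For each $\epsilon>0$ there is a number $N_0$, depending only on $\epsilon$, such that {\rm (P)} fails whenever $N\geq N_0$ and $\alpha-\beta\leq(1-\epsilon)\sqrt{N(2\alpha+2\beta+3N)}$.
\end{enumerate}
\end{thm}
\begin{proof}
(i): The hypothesis gives $\sigma+2>\alpha-\beta>2$, so $\sigma>0$. Apply Theorem \ref{thm:main} and Proposition \ref{prop:size}(i).

(ii): Apply Theorem \ref{thm:main} and Proposition \ref{prop:size}(ii) with $L=\lceil N^{1/3}\rceil$.
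\end{proof}

In particular, for fixed $\beta>-1$ the transition to property (P) takes place at $\alpha=(3+o(1))N$.

We end by comparing these results with earlier work. Gasper \cite{Gasper} found all $\alpha,\beta>-1$ for which the Jacobi polynomials have nonnegative linearization. His region contains all pairs with $\alpha\geq\beta$ and $\alpha+\beta\geq-1$. The Jacobi polynomials are the limits of the Hahn polynomials as $N\to\infty$. Nevertheless Theorem \ref{thm:size} shows that, for any fixed $\alpha,\beta>-1$, property (P) fails for all large $N$. By Theorem \ref{thm:main} it fails for every $N\geq2$ when $\alpha=\beta>-1$.

For integers $v\geq2N$, the polynomials $Q_n(x;N-v-1,-N-1,N)$ are the spherical functions of the Johnson scheme $J(v,N)$ \cite{Delsarte}. For these parameters (P) is the classical nonnegativity of the Krein parameters \cite[Theorem 2.3.2]{BCN}, and it is a special case of Theorem \ref{thm:neg}. Rahman \cite{Rahman} and Gasper and Rahman \cite{GR} gave sufficient conditions for the nonnegativity of the kernels in product formulas for the Racah and $q$-Racah polynomials. By self-duality these are sufficient conditions for (P) in those families. We make no claim to the cases of sufficiency that follow from their results by taking limits. The recent criterion of Polzer \cite[Theorem A]{Polzer} is also a sufficient condition. It applies to finite recurrences whose diagonal and downward coefficients have a constant ratio. We know of no earlier necessary and sufficient condition on the parameters of the Hahn polynomials.

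Equation (\ref{wave}) is a weighted form of the discrete hyperbolic equation used by Szwarc \cite{Szwarc1992}, who applied a maximum principle to it. Here it is used to compute moments in the parameter $\delta$, and the positivity comes from the expansion (\ref{diag}). Our argument is specific to the Hahn family. It does not settle Terwilliger's problem for the Leonard systems of Racah or $q$-Racah type.

\end{document}
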